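# Uniform asymptotics for the box partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p(m_1,\dots,m_d)$ count the multisets of integer boxes that tile an $m_1\times\dots\times m_d$ box. An asymptotic formula was known when a single side grows. For several growing sides, only the leading term of $\log p$ was known. We prove an asymptotic formula for $p$ itself, with a power-saving error, uniformly over all shapes of the box. The main step shows that almost every multiset of individually fitting boxes of the correct total volume tiles. We deduce formulas for squares and cubes, and we find the exact range of $m$ in which the fixed-width formula for $p(m,n)$ holds.

## 1. Introduction

Fix $d\ge2$ and let $\mathbf m=(m_1,\dots,m_d)$ with $1\le m_1\le\dots\le m_d$. The *host* is $\prod_i[0,m_i]$, of volume $N=m_1\cdots m_d$. Let $p(\mathbf m)$ be the number of multisets of integer boxes (*pieces*, taken up to permutation of sides) that admit an axis-parallel tiling of the host.

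Write $|a|$ for the product of the entries of a tuple $a$. A piece fits in the host exactly when its sorted side lengths, its *type*, belong to
$$\mathcal T=\{a\in\mathbb Z_+^d:\ a_1\le\dots\le a_d,\ a_i\le m_i\}.$$
Hence $p(\mathbf m)\le U(\mathbf m):=[q^N]\prod_{a\in\mathcal T}(1-q^{|a|})^{-1}$.

### Previous results

Gajdzica, Visser and Zakarczemny [2] found the asymptotics of $p(2,n)$. Gajdzica and Zakarczemny determined $\log p(m,n)$ up to $O(\log n)$ for fixed $m$ [4]. They also proved $\log p(n,n)\sim\frac{\pi}{\sqrt3}n\sqrt{\log n}$, and suggested from data that $p(n,n)\sim U(n,n)$ [3].

The strongest results are due to Gajdzica, Visser, Zakarczemny and Żmija [1].

* For **fixed** $\mathbf h=(m_1,\dots,m_{d-1})$ and $n\to\infty$, they prove $p(\mathbf h,n)\sim U_{\mathbf h}(N)$ and evaluate the right side. Here $U_{\mathbf h}(N)$ is defined like $U$, but without the bound on $a_d$. For $d=2$ and fixed $m$, with $H_m=\sum_{j\le m}1/j$, this reads
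$$p(m,n)\sim p_0(m,n):=\frac{(m!)^{m-\frac12}\pi^{\binom m2}}{2\sqrt{2^mmn}}\Big(\frac{H_m}{6mn}\Big)^{\frac{m^2+1}4}e^{\pi\sqrt{2mH_mn/3}}.$$
They report that T. Newton obtained this case independently.
* When two or more sides grow as fixed powers of a parameter, they find the leading term of $\log p$.

They leave open the multiplicative asymptotics and lower-order terms for squares and cubes, the range of $m$ in which $p\sim p_0$, and the rate of convergence for fixed $m$ [1, §6].

### New results

Put $\phi(x)=-\log(1-e^{-x})$ and
$$F(u)=Nu+\sum_{a\in\mathcal T}\phi(u|a|)\qquad(u>0).$$
This strictly convex function has a unique minimum point $t$.

**Theorem 1.** For every $d\ge2$ there is $c>0$ such that, uniformly over all $\mathbf m$,
$$p(\mathbf m)=\big(1+O_d(N^{-c})\big)\,U(\mathbf m)=\big(1+O_d(N^{-c})\big)\frac{e^{F(t)}}{\sqrt{2\pi F''(t)}}.$$

No relation between the sides is assumed. In particular, $p(n,n)\sim U(n,n)$ and $p(n,n,n)\sim U(n,n,n)$.

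**Theorem 2.** Let $\gamma$ be Euler's constant, let $c_0=\gamma+\zeta'(2)/\zeta(2)$, and put
$$\Psi_n(u)=n^2u+\frac{\pi^2}{12u}\Big(\log\frac1u+c_0\Big)+\frac{\sqrt\pi\,\zeta(3/2)}{4\sqrt u}-\sum_{j,k\ge1}\frac{e^{-jknu}}{k(e^{jku}-1)}.$$
Then
$$p(n,n)\sim\frac{(\frac{\pi^2}{12}\log n)^{5/16}}{2^{5/4}\pi^{3/4}n^{13/8}}\exp\Big(\min_{1\le nu\le\log n}\Psi_n(u)\Big).$$
Moreover,
$$\log p(n,n)=\frac{\pi n}{\sqrt3}\sqrt{\log n-\tfrac12\log\log n+c_0-\tfrac12\log\tfrac{\pi^2}{12}+o(1)},$$
$$\log p(n,n,n)=\frac{\pi n^{3/2}}{2\sqrt3}\Big(\log n+\gamma-\frac{2(\log\log n)^2}{3\log n}+O\Big(\frac{\log\log n}{\log n}\Big)\Big).$$

**Theorem 3.** Let $m=m(n)\le n$ and $n\to\infty$. Then $p(m,n)\sim p_0(m,n)$ if and only if $m^7\log m=o(n)$. More precisely, put $A=\pi^2H_m/6$. Uniformly for $m\le n^{1/6}$,
$$\frac{p(m,n)}{p_0(m,n)}\sim\exp\Big(-\frac{m^{7/2}}{16\sqrt n}\big(A^{1/2}+A^{-1/2}\big)\Big),$$
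and the ratio tends to $0$ uniformly for $n^{1/6}<m\le n$.

**Theorem 4.** For fixed $\mathbf h\ne(1,\dots,1)$, we have $1-p(\mathbf h,n)/U_{\mathbf h}(N)=e^{-\Theta(\sqrt n)}$.

### Method and conventions

We glue a random multiset, without waste, into boxes of very few shapes. We pack these so that few holes remain. We then fill the holes exactly with dyadic boxes set aside in advance.

The conditioned Boltzmann model is Fristedt's [5]. Cross-sectional patterns, geometric rounding and layers are adapted from [1]. Matching long items with short ones is a classical idea in probabilistic bin packing. Setting aside a flexible structure to finish with is the absorbing method of [6]. General saddle-point formulas for fixed Euler products are known, see [7]; our product varies with $\mathbf m$, so we prove the required estimate directly.

Throughout, $N$ is large and $L=\log N$. Implied constants depend only on $d$ unless indicated. We write $x\lesssim y$ for $x\le L^{O(1)}y$. Inequalities between tuples are coordinatewise. A *brick* is a box whose sides are powers of two, including $1$.

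## 2. The random multiset

Put $Q=1/t$ and $Q_1=QL^2$. Let $X_a$, $a\in\mathcal T$, be independent, with $\mathbb P(X_a\ge j)=e^{-tj|a|}$ for $j=0,1,\dots$. Their means are $\mu_a=(e^{t|a|}-1)^{-1}\le Q/|a|$.

The volume $T=\sum|a|X_a$ has mean $N$ and variance $\sigma^2=F''(t)$. The law $\mathbb P^*=\mathbb P(\,\cdot\mid T=N)$ is uniform on the multisets counted by $U$, and
$$U(\mathbf m)=e^{F(t)}\,\mathbb P(T=N).\tag{1}$$

For $x\le N^2$, the tuples of at most $d$ positive integers with product at most $x$ number $\lesssim x$, and the reciprocals of their products sum to $\lesssim1$. Summing first over $a_d$ gives, for nonincreasing $\psi\ge0$,
$$\sum_{a\in\mathcal T}\psi(t|a|)\le Q(1+L)^{d-1}\int_0^\infty\psi.\tag{2}$$
In the other direction,
$$\#\{a\in\mathcal T:\ 2^{-d-1}x\le|a|\le x\}\gg x\qquad(1\le x\le N).\tag{3}$$
Indeed, choose integers $n_i\le m_i$ with $x/2<\prod n_i\le x$, and sort the tuples with $n_i/2<a_i\le n_i$.

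Applying (2), and (3) with $x=\min(Q,N)$, to the moments of $T$ gives
$$Q^2\ll N\lesssim Q^2,\qquad Q^3\ll\sigma^2\lesssim Q^3,\qquad\sum_a|a|^3\mu_a(1+\mu_a)^2\lesssim Q^4.\tag{4}$$

**Lemma 5.** For integers $N'$ with $|N'-N|\le Q$, we have $\mathbb P(T=N')=(1+O(N^{-1/5}))/\sqrt{2\pi\sigma^2}$.

*Proof.* Let $\chi(\theta)=\mathbb Ee^{i\theta(T-N)}$. Then
$$|\chi(\theta)|^{-2}=\prod_a\big(1+4\mu_a(1+\mu_a)\sin^2(\theta|a|/2)\big),$$
and $\mu_a\gg Q/|a|$ when $|a|\le Q$. We consider three ranges.

* If $|\theta|\le t$, then (3) with $x=Q$ gives $-\log|\chi|\gg\theta^2Q^3$.
* If $t\le|\theta|\le N^{-1/(4d)}$, then (3) with $x=1/|\theta|$ gives $-\log|\chi|\gg N^{1/(4d)}$.
* If $N^{-1/(4d)}\le|\theta|\le\pi$, use the types $(1,\dots,1,j)$ with $j\le y=N^{1/(2d)}$. Since $\sum_{j\le y}\sin^2(\theta j/2)=y/2+O(1/|\theta|)$, we get $-\log|\chi|\gg y$.

So $|\theta|>LQ^{-3/2}$ contributes negligibly to the Fourier inversion integral. On the remaining range, Taylor's theorem and (4) give
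$$e^{i\theta(N-N')}\chi(\theta)=e^{-\sigma^2\theta^2/2}\big(1+O(L^{O(1)}Q^{-1/2})\big).$$
Integrating proves the lemma. ∎

By (1), this gives the saddle-point formula for $U$. Also $\mathbb P^*(X_a\ge j)=e^{-tj|a|}\,\mathbb P(T=N-j|a|)/\mathbb P(T=N)$, so
$$\mathbb P^*(X_a<j)\le j|a|/Q+O(N^{-1/5}).\tag{5}$$

Next let $Z=\sum w_aX_a$ with $w_a\ge0$, and put $D=\max w_a+\sqrt{\operatorname{Var}Z}$. Then $w_a(1+\mu_a)\le D$. For $|u|(1+\mu_a)\le1/4$ we have $\log\mathbb Ee^{u(X_a-\mu_a)}\ll u^2\mu_a(1+\mu_a)$. Hence $\mathbb Ee^{\pm(Z-\mathbb EZ)/(4D)}\ll1$, and Lemma 5 gives
$$\mathbb P^*\big(|Z-\mathbb EZ|>L^2D\big)\ll Ne^{-L^2/4}.\tag{6}$$
We may therefore apply (6) to $N^{O(1)}$ sums simultaneously. Means and variances always refer to $\mathbb P$.

## 3. Small and large axes

Theorem 1 reduces to the following statement.

**Proposition 6.** For each $\eta\in(0,1/d]$ there is $\varepsilon=\varepsilon(\eta)\in(0,\eta)$ with the following property. Put $M=N^\varepsilon$. If, for some $0\le r<d$,
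$$V:=m_1\cdots m_r\le M\qquad\text{and}\qquad m_{r+1}\ge N^\eta,$$
then a $\mathbb P^*$-random multiset tiles the host with probability $1-O_\eta(M^{-1/2})$.

*Proof of Theorem 1.* Put $\eta_0=1/d$ and $\eta_{l+1}=\varepsilon(\eta_l)/d$. One of the $d$ disjoint intervals $[N^{\eta_{l+1}},N^{\eta_l})$, $0\le l<d$, contains none of $m_1,\dots,m_{d-1}$. Since $m_d\ge N^{1/d}$, Proposition 6 applies with $\eta=\eta_l$. Only $d$ values of $\eta$ occur, so the error is uniform. Now use (1) and Lemma 5. ∎

Sections 3–6 prove Proposition 6. We take $\varepsilon$ so small that every power $M^{O(1)}$ appearing below is at most $N^{\eta/100}$. One further smallness condition is imposed in Section 6. Then we take $N$ large in terms of $d,\eta,\varepsilon$.

Call axes $1,\dots,r$ *small*, and the other $g=d-r$ axes *large*. The *footprint* of an oriented box $b$ is $(b_1,\dots,b_r)$. Let $\mathcal F$ be the set of footprints of types, so $\#\mathcal F\le V$. If $r=0$, there is one empty footprint, with $|f|=1$.

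A type $a$ is *extreme in* a large axis $i$ if $a_i>M^{-13d}m_i$. It is *extreme* if this holds for some large axis. Let $W_f$ be the expected volume of the pieces with footprint $f$, and let $W_f^*$ be the contribution of the extreme types.

**Lemma 7.** Uniformly for $f\in\mathcal F$:

(a) $W_f\gg_\eta Q^2L^{g-1}/|f|$. In particular, $W_f\gtrsim N/M$.

(b) $W_f^*\ll_\eta\varepsilon W_f$, with a constant independent of $\varepsilon$.

(c) If $f+e_i\in\mathcal F$, where $e_i$ is the $i$th unit vector, then $W_{f+e_i}\le\dfrac{f_i+o(1)}{f_i+1}W_f$.

*Proof.* Type $a$ contributes $w(|a|)$, where $w(x)=x/(e^{tx}-1)$. This function is decreasing and at most $Q$, and its integral is $\zeta(2)Q^2$.

(a) For $r<i<d$ choose $a_i\in[\sqrt{m_i},\sqrt{m_i}N^{\eta/(4d)}]$. Put $v=|f|a_{r+1}\cdots a_{d-1}$, and choose $a_d\in[Q/(2v),Q/v]$. By (4), $Q/v$ lies between $\sqrt{m_d}N^{-\eta/3}$ and $\sqrt{m_d}N^{\eta/3}$. So $M\le a_i\le m_i$ for all $i>r$. Sorting these coordinates gives a type with footprint $f$, and each type arises at most $d!$ times. The sum over $a_d$ contributes $\gg Q^2/v$, and each remaining harmonic sum is $\gg_\eta L$.

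(b) If $g=1$, extreme types have volume at least $NM^{-13d-1}$, so $W_f^*=o(1)$. If $g\ge2$, fix an axis $i$ in which the type is extreme, and sum first over another large coordinate. The harmonic sum over $a_i$ is at most $1+13d\varepsilon L$. Thus $W_f^*\ll\varepsilon Q^2L^{g-1}/|f|$.

(c) Put $\lambda=1+1/f_i\le2$. Fix coordinates $a_{r+1},\dots,a_{d-1}$ admissible for $f+e_i$, and let $c_1$ be the least admissible $a_d$. All these choices are also admissible for $f$. With $v=|f|a_{r+1}\cdots a_{d-1}$, monotonicity gives
$$\lambda\sum_{c=c_1}^{m_d}w(\lambda vc)\le2w(vc_1)+\int_{\lambda c_1}^{\lambda m_d}w(vx)\,dx\le2w(vc_1)+\sum_{c=c_1}^{m_d}w(vc)+\frac{m_dw(vm_d)}{f_i}.$$
Now sum over the fixed coordinates. Since $v\le c_1^{d-1}$, the terms $w(vc_1)$ with $v>Q_1^{1-1/d}$ total $o(1)$. The others total $\lesssim Q^{2-1/d}$, so all these terms contribute $o(W_f/M)$.

The sum of $m_dw(vm_d)$ is $o(1)$ if $g=1$. If $g\ge2$, summing first over $a_{d-1}$ shows that it is $O(Q^2L^{g-2}/|f|)=o(W_f)$. As $f_i\le M$, we obtain $\lambda W_{f+e_i}\le(1+o(1)/f_i)W_f$. ∎

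**Lemma 8.** For any types $a,a'$ of volume at most $Q_1$, there is a large axis in which neither is extreme.

*Proof.* Suppose not, and put $z=M^{-13d}$. We may assume that $a$ is extreme in axis $r+1$. Then $a_i>zN^\eta$ for all $i>r$. The type $a$ is not extreme in every large axis, because $z^dN/M>Q_1$. So $a'$ is extreme in some axis $j$, and $a_ja_j'>z^2N^\eta m_j$. In every other large axis, $a_ia_i'>zm_i$. Therefore $|a||a'|\ge z^{d+1}N^{1+\eta}/M>Q_1^2$, a contradiction. ∎

## 4. Two tiling lemmas

A *pattern* is a tiling of $\prod_{i\le r}[0,m_i]$ by integer boxes, called *slots*, with shapes in $\mathcal F$. The next lemma is a stable version of [1, Lemma 3.4], which treats weights proportional to $1/|f|$.

**Lemma 9.** Let $\alpha=4^{-d}$. Let $\omega$ be a positive probability vector on $\mathcal F$ such that $\omega(f+e_i)\le\frac{f_i+\alpha}{f_i+1}\omega(f)$ whenever $f,f+e_i\in\mathcal F$. Then there is a random pattern, taking at most $V$ values, in which the slots of shape $f$ have expected total volume $V\omega(f)$.

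*Proof.* The case $r=0$ is trivial. We first recall [1, Lemma 3.3]: any nonincreasing law on $\{1,\dots,m\}$ is the law of the length of the interval containing a uniform cell, for some random subdivision of $[0,m]$.

To see this, note that the cycle lengths of a uniform permutation of $j$ points give the uniform law on $\{1,\dots,j\}$. Conditioned on having at least two cycles, they give the uniform law on $\{1,\dots,j-1\}$. Start with the unconditioned subdivision of $[0,m]$. For $j=m,m-1,\dots$, refine the intervals of length $j$ by the conditioned one. This realises the uniform law on every initial segment, and nonincreasing laws are mixtures of these.

Let $G_i(f_i,\dots,f_r)=\sum_{f_1,\dots,f_{i-1}}\omega(f)$, with $\omega=0$ outside $\mathcal F$. We claim that, for $j\ge1$,
$$G_i(j+1,y)\le\Big(1-\frac{4^{-i}}{j+1}\Big)G_i(j,y).$$
For $i=1$ this follows from the hypothesis. For $i>1$, put $\beta=4^{1-i}$ and $h(k)=G_{i-1}(k,j+1,y)$. By induction,
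$$kh(k+1)-(k-1)h(k)\le(1-\beta/2)h(k).$$
Summing gives $jh(j+1)\le(1-\beta/2)\sum_{k\le j}h(k)$. The hypothesis gives $\sum_{k\le j}h(k)\le\frac{j+\alpha}{j+1}G_i(j,y)$. Hence
$$G_i(j+1,y)=\sum_{k\le j+1}h(k)\le\Big(1-\frac{\beta/2}{j+1}\Big)\Big(1+\frac\alpha j\Big)G_i(j,y).$$
The claim follows because $2\alpha\le\beta/4$.

So the conditional law of $f_i$ given $f_{i+1},\dots,f_r$ is nonincreasing. Cut axis $r$ according to the law of $f_r$. Cut each resulting slab along axis $r-1$ according to the conditional law of $f_{r-1}$, and continue. A uniform cell then lies in a slot of shape $f$ with probability $\omega(f)$. By Carathéodory's theorem, $\#\mathcal F\le V$ patterns suffice. ∎

**Lemma 10.** Let $B$ be a $d$-dimensional brick, $d\ge1$. Suppose a multiset of oriented bricks $s\le B$ contains every such shape at least $2d$ times, and has total volume $q|B|$ with $q$ an integer. Then it tiles $q$ copies of $B$.

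*Proof.* Call $s_1$ the length and $s'=(s_2,\dots,s_d)$ the section of a brick. Process the sections in order of decreasing volume.

At section $s'$, repeatedly join two bricks of equal length less than $B_1$. This leaves bricks of length $B_1$, and bricks of distinct smaller lengths whose total $\ell$ is less than $B_1$.

Suppose $\ell>0$ and $s'$ is not the unit section. Halve one side of $s'$ to get a section $s''$. By the binary expansion of $B_1-\ell$, we can complete the short bricks to a box $(B_1,s')$ using at most two copies of each brick $(2^k,s'')$ with $2^k<B_1$. Each $s''$ is called upon by at most $d-1$ sections, all processed before it, so enough copies are available.

At the unit section, which comes last, $\ell=0$ because the total volume is divisible by $B_1$. Now all boxes have length $B_1$, which finishes the case $d=1$. Every section still occurs at least $2d$ times, so for $d>1$ we apply induction to the sections. ∎

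## 5. Gluing the pieces into few shapes

Orient every piece with its sides in increasing order. Let $Y$ be the power of two in $(Q/(2M^3),Q/M^3]$. Let $k$ be an odd integer in $[M^3,2M^3]$, and put $K=M^9$.

By Lemma 5, a union bound and (6), the following hold with $\mathbb P^*$-probability $1-O(1/N)$.

* **(G1)** Every piece has volume at most $Q_1$, and there are $\lesssim Q$ pieces.
* **(G2)** For each $f$, the pieces with footprint $f$ have total volume $W_f+O(N^{4/5})$. The extreme ones have total volume $W_f^*+O(N^{4/5})$.

For (G2), apply (6) to the types of volume at most $Q_1$, for which $D\lesssim Q^{3/2}$.

**Lemma 11 (pairing).** With $\mathbb P^*$-probability $1-O(1/N)$, we can glue disjoint pairs of pieces of volume greater than $Y$ so that only $\lesssim Y$ distinct shapes remain. Each pair is glued along a large axis into a box $b\le\mathbf m$.

*Proof.* There are $\lesssim Y$ types of volume at most $Y$, and we leave them alone. For a type with $Y<|a|\le Q_1$, let $i$ be the least index with $a_i>K$. It exists because $K^d\le Y$, and it is a large axis.

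Group these types into *lines* by fixing $i$ and all coordinates other than $c=a_i$. Let $v$ be the product of the fixed coordinates. On a line, $c$ runs over the integers of an interval $(u,u']$, where $u=\max(K,Y/v)$ and $u'\le m_i$. Every line has $v\le Q_1/K$, and $\sum_{\rm lines}1/v\lesssim1$.

Leave the types with $c\ge m_i-u$ unpaired. There are at most $2u$ of them on a line. Lines with $u=Y/v$ therefore contribute $\lesssim Y$ such types. A line with $u=K$ contains one only if $v\le2Q_1/m_i$, so these lines contribute $\lesssim KQN^{-\eta}\le Y$.

Now fix a line, and let $I$ be the set of integers in $(u,m_i-u)$. The mean multiplicity $\mu(c)$, taken as zero beyond $u'$, is nonincreasing on $I$. It is at most $\bar\mu:=Q/(vK)$. Moreover $\bar\mu\ge L^{-2}$ and $\sum_I\mu(c)\lesssim K\bar\mu$.

For an interval $J\subseteq I$ and a residue $\rho$ modulo $k$, count the pieces on the line with $c\in J$ and $c\equiv\rho$. By monotonicity, this count has mean $k^{-1}\sum_J\mu(c)+O(\bar\mu)$. Its variance is $\lesssim\bar\mu^2K/k$. By (6), simultaneously for all lines, $J$ and $\rho$, it equals
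$$\frac1k\sum_{c\in J}\mu(c)+O(\Delta),\qquad\Delta=L^{O(1)}\bar\mu\sqrt{K/k}.\tag{7}$$

For $\rho\ne0$, form a bipartite graph between the pieces with $c\equiv\rho$ and those with $c'\equiv-\rho$, where $c,c'\in I$. Join two pieces if $c+c'\le m_i$. By (7), a set of pieces on the first side whose least value of $c$ is $x$ has at most
$$k^{-1}\sum_{x\le c<m_i-u}\mu(c)+O(\Delta)$$
members. It has at least
$$k^{-1}\sum_{u<c\le m_i-x}\mu(c)-O(\Delta)$$
neighbours. The two sums have equally many terms, and the second is over an initial segment of $I$, so it is at least the first.

The two sides of the graph have equal size up to $O(\Delta)$. By the defect form of Hall's theorem, some matching misses only $O(\Delta)$ pieces. Glue the matched pairs along axis $i$.

Over all pairs $\{\rho,-\rho\}$ and all lines, the number of missed pieces is $\lesssim Q\sqrt{k/K}\ll Y$. The glued boxes and the pieces with $c\equiv0$ have volume at most $2Q_1$ and a side divisible by $k$. They therefore have $\lesssim Q/k\ll Y$ shapes. ∎

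**Lemma 12 (reservoir).** With $\mathbb P^*$-probability $1-O(M^{-1/2})$, we can assemble, from disjoint sets of pieces of volume at most $Y$, exactly $\lfloor Q/M^2\rfloor$ copies of every brick $s\le\mathbf m$ with $|s|\le Y$.

*Proof.* A *cut* of $s$ chooses $x_i\in\{1,\dots,s_i/2\}$ for each $i$ with $s_i\ge2$, and splits that side as $x_i+(s_i-x_i)$. There are at least $2^{-d}|s|$ cuts. Each has at most $2^d$ parts, and their types lie in $\mathcal T$.

Put $j_s=\lceil Q/(M|s|)\rceil\ge M^2$. Call a cut *good* if the type of each part has multiplicity at least $j_s$. By (5), a cut is bad with probability $O(1/M)$. There are $\lesssim1$ bricks. By Markov's inequality, with the stated probability at least half the cuts of every brick are good.

Given $s$ and the ordered sides of one part, the cut is determined. So any type occurs in at most $D_0=L^{O(1)}$ triples (brick, cut, part). We can therefore use every good cut of $s$ exactly $\lfloor j_s/D_0\rfloor$ times, for all $s$ at once. This would give $\gtrsim Q/M$ copies of each brick, which is more than we need. ∎

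From now on, assume (G1), (G2) and the conclusions of both lemmas. The rest of the proof is deterministic.

Build the reservoir and glue the pairs; the two operations use disjoint sets of pieces. The reservoir has volume $\lesssim YQ/M^2\ll NM^{-5}$. Outside it there are $\lesssim Q$ boxes, of $\lesssim Y$ shapes.

**Stacking.** Each of these shapes $b$ has $|b|\le2Q_1$. So some axis has $m_j/b_j\ge(N/(2Q_1))^{1/d}\ge M^4$, and this axis must be large. Stack the copies of $b$ along it in groups of $k$, with at most one smaller group. This gives $\lesssim Q/k+Y\ll Y$ stacks, each fitting in the host.

**Rounding.** Put $\delta=M^{-6}$. In each large axis $i$, enlarge the side of every stack to the next element of
$$\{\min(m_i,\lfloor(1+\delta)^l\rfloor):l\ge0\},$$
leaving it unchanged if it is already in this set. Each side grows by a factor of at most $1+\delta$. The added space consists of at most $d$ boxes per stack, of total volume $O(NM^{-6})$.

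Cut each added box into bricks by the binary expansions of its sides, so that each shape occurs at most once per box. Cut bricks of volume greater than $Y$ into bricks of volume $Y$. The demand for any one brick is then
$$\lesssim Y+NM^{-6}/Y\lesssim Q/M^3.\tag{8}$$
Fill all the added space from the reservoir.

**The absorber.** Let $B_i=1$ for $i\le r$. For $i>r$, let $B_i$ be the largest power of two not exceeding $m_iM^{-9d^2}$. Then $M^{9d^2}\le N/|B|\le M^{O(1)}$. For every brick $s\le B$, assemble
$$n_s=\big\lfloor\min(Y,\ NM^{-6}/|s|)\big\rfloor\ge M$$
copies of $s$ from the reservoir. The demand again satisfies (8). These copies form the *absorber*. Its volume $\Lambda$ satisfies
$$\tfrac12NM^{-6}\le n_B|B|\le\Lambda\lesssim NM^{-6}.$$

**The objects.** The *objects* are the enlarged stacks and the unused reservoir bricks, the latter oriented with increasing sides. The objects and the absorber together use every piece exactly once.

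Put $\xi=M^{-11d}$. For an object $b$, let $S(b)=\{i>r:b_i>\xi m_i\}$. Call $b$ *long* if $S(b)\ne\emptyset$, and *short* otherwise. The objects have three properties.

* **(O1)** They have at most $M^{7d}$ shapes. Each satisfies $b\le\mathbf m$ and has footprint in $\mathcal F$.
* **(O2)** Those with footprint $f$ have total volume $\Omega_f=W_f+O(NM^{-4})$. The long ones among them have total volume at most $2W_f^*+O(NM^{-4})$.
* **(O3)** For any objects $b,b'$, possibly equal, some large axis lies outside $S(b)\cup S(b')$.

Property (O1) holds because each coordinate takes $\lesssim M^6$ values.

For the others, note that pairing, stacking and rounding preserve footprints. An enlarged stack $b$ is built from single pieces and pairs. Each single piece, and the larger member of each pair, has a type $a$ with $b_i\le4ka_i\le M^4a_i$ for all $i$. This type is extreme in every axis of $S(b)$. Together with (G2) and the bound on the reservoir's volume, this gives (O2). A sorted reservoir brick $b$ is itself a type of volume at most $Q_1$, extreme in every axis of $S(b)$. So Lemma 8 gives (O3).

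## 6. Packing and absorption

**Rooms.** Divide each large axis $i$ into $2^g$ integer intervals $I_{i,S}$ of nearly equal length, indexed by the sets $S$ of large axes. For each nonempty $S$ that occurs as some $S(b)$, define a box $R_S$. It has the full extent of the host in the small axes and in the axes of $S$. In each other axis $i$ it has extent $I_{i,S}$.

By (O3), the boxes $R_S$ have disjoint interiors. Together with the remaining cells of this grid, they divide the host into $O(1)$ *rooms*, each of volume $\gg N$. Give each room a large *working axis*, chosen outside $S$ for the room $R_S$.

**Tubes.** Put $W_f'=\Omega_f+\Lambda/\#\mathcal F$. These numbers sum to $N$. By (O2) and Lemma 7(a), $W_f'=(1+O(M^{-2}))W_f$. Since $f_i\le M$, Lemma 7(c) shows that $\omega(f)=W_f'/N$ satisfies the hypothesis of Lemma 9. Let $\lambda_P$ be the resulting probabilities of the patterns $P$.

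In a room of length $\ell$ along its working axis, cut consecutive slabs of thicknesses $\lfloor\lambda_P\ell\rfloor$. Subdivide each slab in the small axes by its pattern. This gives $O(M^2)$ boxes in all, called *tubes*. In a room $R$, the tubes of footprint $f$ have total volume at least
$$W_f'\,\operatorname{vol}(R)/N-MN^{1-\eta}.\tag{9}$$

**The layer procedure.** Suppose we have $n_1$ containers, and objects of $n_2$ shapes, all with the same footprint. Suppose $j$ is a large axis with $b_j\le\xi m_j$ for all these shapes, and that each shape fits each container in the other axes.

A *layer* for shape $b$ in a container with sides $\ell_i$ is a slice of thickness $b_j$ along axis $j$. It holds a grid of $\prod_{i\ne j}\lfloor\ell_i/b_i\rfloor$ copies of $b$, aligned at a fixed corner. Take the shapes in turn and fill consecutive layers, each in lexicographic order. Move to the next container when the next layer does not fit.

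A layer has volume at most $\xi N$. So incomplete layers and abandoned ends of containers have total volume at most $(n_1+n_2)\xi N$.

A *run* consists of the objects of one shape in one container. There are at most $n_1+n_2$ runs, and each occupies a union of at most $d$ boxes. In both applications below, $n_1+n_2=O(M^{7d})$, even after summing over all footprints and rooms. Hence
$$(n_1+n_2)\xi N=O(NM^{-4d})=O(NM^{-8}).$$

**Long objects.** Pack the objects with footprint $f$ and $S(b)=S$ into the tubes of footprint $f$ in $R_S$, using the working axis. They fit in every other axis by the definition of $R_S$.

A complete layer is filled to a proportion of at least $2^{-d}$, since $\lfloor x\rfloor\ge x/2$ for $x\ge1$. By (O2) and Lemma 7, the volume needed is $O_\eta(\varepsilon W_f)$. By (9), the volume available is $\gg W_f$. So the procedure succeeds if $\varepsilon$ is small enough in terms of $d$ and $\eta$.

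**Short objects.** Remove from the tubes the boxes occupied by the runs of long objects, treating each incomplete grid as complete. What remains of all the tubes splits into $O(M^{7d})$ boxes, each with the footprint of its tube.

Discard those with a side $\ell_i<\xi m_i$ in some large axis. Each has volume at most $\xi N$. Use the others as containers for the short objects, with $j=d$.

Summing (9) over the rooms shows that the volume of the containers of footprint $f$ exceeds that of the short objects of footprint $f$ by at least
$$\Lambda/\#\mathcal F-O(NM^{-8})\ge\tfrac12NM^{-7}-O(NM^{-8}).$$
The uncovered margins beside one run have width less than $\xi m_i$ in large axis $i$, and there are no margins in the small axes. So their volume is at most $d\xi N$. The total loss is thus $O(NM^{-8})$, and all short objects are packed.

**Absorption.** The objects now occupy a union of $O(M^{7d})$ integer boxes. Extending all their faces cuts the uncovered region into $O(M^{7d^2})$ integer boxes, the *holes*.

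Cut side $i$ of each hole into intervals of length $B_i$, followed by the binary expansion of the remainder. This divides the hole into bricks $s\le B$. Within one hole, each shape occurs at most $N/|B|$ times. The bricks other than $B$ have total volume at most
$$N\sum_{i>r}B_i/m_i\le dNM^{-9d^2}.$$
So over all holes, the number of bricks of a shape $s\ne B$ is at most
$$\min\big(M^{O(1)},\ O(NM^{-2d^2})/|s|\big)\le n_s/2.$$
Fill all of these from the absorber.

The uncovered region is now a union of translates of $B$. Its volume equals that of the remaining absorber, because the original multiset has volume exactly $N$. The absorber still contains every brick $s\le B$ at least $M/2\ge2d$ times. Lemma 10 completes the tiling.

This proves Proposition 6 and Theorem 1. ∎

## 7. Consequences

By Theorem 1 and (4), $\log p=F(t)+O(L)$, and $t$ is within a factor $L^{O(1)}$ of $N^{-1/2}$. The expansions of $F(u)$ below are uniform for $u$ in any such range.

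### Proof of Theorem 2

*Squares.* Let $\psi(x)$ be $x/(e^x-1)$ or $x^2e^x/(e^x-1)^2$. Both are bounded and decreasing, with integrals $\zeta(2)$ and $2\zeta(2)$. We have
$$\sum_{a\le b\le n}\psi(tab)=\sum_{a\le n}\Big(\frac Qa\int_{ta^2}^{tna}\psi+O(\psi(ta^2))\Big)\sim\frac{Q\log n}2\int_0^\infty\psi.$$
Hence $t\sim n^{-1}(\frac{\pi^2}{12}\log n)^{1/2}$ and $\sigma^2\sim2n^2/t$.

The Mellin transform of $\sum_{1\le a\le b}\phi(uab)$ is $\frac12\Gamma(s)\zeta(s+1)(\zeta(s)^2+\zeta(2s))$. Shifting the inversion contour to $\Re s=-1/2$ crosses poles at $1$, $\frac12$ and $0$. This gives
$$\sum_{1\le a\le b}\phi(uab)=\frac{\pi^2}{12u}\Big(\log\frac1u+c_0\Big)+\frac{\sqrt\pi\,\zeta(3/2)}{4\sqrt u}+\frac{\log u}8-\frac{\log2\pi}4+O(\sqrt u).$$
The terms with $b>n$ total $\sum_{b>n}\sum_{a\ge1}\phi(uab)+o(1)$, and this double sum is the series in $\Psi_n$. Therefore
$$F(u)=\Psi_n(u)+\tfrac18\log u-\tfrac14\log2\pi+o(1).$$

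By (3), $F''\gg Q^3$ on $[t/2,2t]$. By convexity, $F(u)-F(t)\gg Q^{1/2}$ whenever $|u/t-1|\ge Q^{-1/4}$. It follows that
$$F(t)=\min_{1\le nu\le\log n}\Psi_n(u)+\tfrac18\log t-\tfrac14\log2\pi+o(1).$$
Theorem 1 now gives the first formula.

For $u\sim t$, the last two terms of $\Psi_n$ are $o(1/u)$. So
$$F(u)=n^2u+\frac{\pi^2}{12u}\Big(\log n-\tfrac12\log\log n+c_0-\tfrac12\log\tfrac{\pi^2}{12}+o(1)\Big).$$
Minimising gives the second formula.

*Cubes.* Triples in $[1,n]^3$ with two equal entries contribute $O(\sqrt{n/u})$ to $\sum\phi(uabc)$. Triples with two entries above $n$ contribute $o(1)$. Replacing the sum over $c>n$ by an integral costs at most $\sum_{a,b}\phi(uabn)\lesssim1/(un)$. Inclusion–exclusion and a contour shift to $\Re s=1/2$ give
$$F(u)=n^3u+\frac16\operatorname*{Res}_{s=1}\Gamma(s)\zeta(s+1)\zeta(s)^2u^{-s}\Big(\zeta(s)-\frac{3n^{1-s}}{s-1}\Big)+o(1/u).$$
With $\ell=\log(1/u)$ and $\lambda=\log n$, the residue is
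$$\frac{\zeta(2)}u\Big(\frac{\ell^2}2+(c_0+\gamma)\ell-\frac32(\ell-\lambda)^2-3c_0(\ell-\lambda)+O(1)\Big).$$
Writing $\ell=\frac32\lambda-x$, we obtain
$$F(u)=n^3u+\frac{\zeta(2)}{8u}\Big((\lambda+\gamma)^2-\frac43x^2+O(1+|x|)\Big).$$
So $t\asymp n^{-3/2}\lambda$, which means $x=\log\lambda+O(1)$. Minimising gives the third formula. ∎

### Proof of Theorem 3

Here $N=mn$. Put $\tau=\sqrt{A/N}$ and
$$G(u)=Nu+\frac Au+\frac{m^2}2\log u+\log\frac{(m!)^{m-1/2}}{(2\pi)^{m/2}}.$$
Then $p_0=e^{G(\tau)}/\sqrt{4\pi A\tau^{-3}}$. The transformation law of Dedekind's eta function states that, for $z>0$,
$$\sum_{c\ge1}\phi(cz)=\frac{\pi^2}{6z}+\frac12\log\frac z{2\pi}-\frac z{24}+\sum_{c\ge1}\phi(4\pi^2c/z).$$
By comparison with an integral, the last sum lies in $[0,z/24]$.

Let $h(x)=\log\frac{x}{1-e^{-x}}$, so that $h(x)=x/2+O(x^2)$ and $h(x)\gg\min(x,1)$. Taking $z=au$ for $a=1,\dots,m$ gives
$$F(u)=G(u)-\sum_{c<a\le m}h(acu)-\rho(u),\qquad0\le\rho(u)\le m^2u+\sum_{a\le m,\ c>n}\phi(acu).\tag{10}$$

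If $m>n^{1/6}$, the first sum in (10) at $u=\tau$ is $\gg\min(m^4\tau,m^2)\gg n^{1/12}$. Since $p\le e^{F(\tau)}$, we get $p/p_0\to0$.

Now let $m\le n^{1/6}$. Then $\rho(u)=o(1)$, and the first sum in (10) is
$$m^4u/16+O(m^3u+m^6u^2)=m^4u/16+o(1).$$
Write $u=\tau e^y$ with $y=O(\log L)$. Since $m^2\tau\lesssim n^{-1/4}$,
$$F(u)=G(\tau)-\frac{m^4\tau}{16}+2N\tau(\cosh y-1)+\frac{m^2y}2\big(1+O(n^{-1/5})\big)+o(1).$$
As $m^4/(N\tau)\ll n^{1/12}$, minimising gives $t\sim\tau$ and
$$F(t)=G(\tau)-\frac{m^4\tau}{16}-\frac{m^4}{16N\tau}+o(1).$$
Comparing sums with integrals gives $\sigma^2=2At^{-3}+O(m^2t^{-2})\sim2A\tau^{-3}$. Theorem 1 yields the stated ratio. Its exponent tends to zero exactly when $m^7H_m=o(n)$. ∎

### Proof of Theorem 4

Constants now depend on $\mathbf h$. A single rod $1\times\dots\times1\times N$ is counted by $U_{\mathbf h}(N)=e^{O(\sqrt n)}$ and does not tile. This gives the lower bound on the proportion that fail to tile.

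For the upper bound we use the Boltzmann model of [1, §2.4]. There $t\asymp n^{-1/2}$ and $\mathbb P(T=N)\asymp n^{-3/4}$, so events of probability $e^{-\Omega(\sqrt n)}$ may be ignored.

The proofs of [1, Lemma 2.6(ii) and Theorem 4.1] give the following, once the bounded remainder interval there is merged into the last slab. The host splits into $O(1)$ tubes, each of length $\gg n$ along the last axis. With probability $1-e^{-\Omega(\sqrt n)}$, for every footprint $(a_1,\dots,a_{d-1})\ne(1,\dots,1)$, the total length of its tubes exceeds that of its pieces by $\gg n$.

For any fixed $\theta>0$, we may also assume that no piece is longer than $\theta n$. So there are constants $\delta>0$ and $R$ such that, for all small $\theta$, placing the pieces end to end packs everything except the rods and leaves at most $R$ tubes of unit footprint, each of length at least $\delta n$. It remains to fill these exactly with the rods.

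Let $y=\lfloor\kappa\sqrt n\rfloor$, where $\kappa>0$ is fixed so that $\kappa^2<\delta$ and $2ty\le1/40$. Call a length $c\le y$ *bad* if fewer than two rods have that length. These events are independent, each of probability at most $2ty$. By Chernoff's bound, we may assume that at most $y/20$ lengths are bad.

Reserve one rod of each other length up to $y$. The unreserved rods of length at most $y/2$ have total length greater than $y^2/20$. Choose $\theta$ so that $R(\theta n+y)<y^2/20$.

Fill each tube except the last as follows.

1. While the gap exceeds $\theta n+y$, insert the longest remaining unreserved rod.
2. While the gap exceeds $y$, insert an unreserved rod of length at most $y/2$.
3. Close the remaining gap $z\in(y/2,y]$ with two reserved rods.

Unreserved rods never run out, because the reserved rods have total length less than that of the last tube. If all remaining unreserved rods have length at most $y/2$, step 2 is therefore possible. Otherwise, rods of length at most $y/2$ have been taken from the unreserved supply only in step 2. Their total length is at most $R(\theta n+y)$, so one is still available.

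In step 3 there are at least $y/4-1$ disjoint pairs $\{c,z-c\}$ with $c<z/2$. At most $y/20+2R$ of them are unavailable.

The remaining rods fill the last tube exactly, since the total volume is $N$. ∎
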